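\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\GG}{\mathsf G}
\newcommand{\CC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\bfs}{\mathbf s}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{P\'olya sets, spectral gaps and Levinson's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

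\begin{abstract}
A closed subset of the plane is a P\'olya set if the only entire functions of zero exponential type bounded on it are the constants. Mitkovski and Poltoratski described the separated real P\'olya sequences. We describe all real P\'olya sets, with no separation assumed: they are the sets that support a measure with a spectral gap. In terms of Cauchy transforms the criterion extends to the region $|\Im z|\le p(|z|)$ if $\int^\infty p(r)r^{-2}dr<\infty$. This condition is sharp. If the integral diverges, the P\'olya subsets of the region form a complete coanalytic family, so no criterion of this kind exists. The same is true of the P\'olya subsets of $\Z+i\Z$.
\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Introduction}
An entire function $F$ has zero type if $\log^+|F(z)|=o(|z|)$ as $z\to\infty$. We call a closed set $X\subset\C$ a \emph{P\'olya set} if every function of zero type that is bounded on $X$ is constant. The problem of P\'olya and Levinson is to describe these sets.

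The first example, $X=\Z$, is due to Valiron \cite{Val} and became widely known through a problem of P\'olya \cite{Pol}. Levinson \cite{Lev} and de~Branges \cite{dBr} studied sequences with $|\lambda_n-n|\le p(|n|)$. They showed, under regularity assumptions, that the admissible perturbations are governed by the condition
\begin{equation}\label{L}
\int_1^\infty\frac{p(r)}{r^2}\,dr<\infty ,
\end{equation}
which we call Levinson's condition. Mitkovski and Poltoratski \cite{MP} solved the problem for \emph{separated real} sequences. Such a sequence is a P\'olya set if and only if its interior Beurling--Malliavin density $D_*$ is positive, and if and only if it supports a non-zero finite measure whose Fourier transform vanishes on an interval (a \emph{spectral gap}).

To our knowledge this has remained the most general description. It was applied to unions of two separated sequences in \cite{BBB,ABB}. The gap theorem of \cite{MP} received a short proof in \cite{BBU}, and the related problem on sets where boundedness implies boundedness on $\R$ was solved in \cite{BU}. Poltoratski \cite{P} solved the gap problem for arbitrary closed real sets. A spectral gap always implies the P\'olya property, by an argument of de~Branges \cite{dBr}. The proof of the converse in \cite{MP}, however, finds the required function in $L^2$ of the counting measure of $X$. It does not apply when $X$ has large clusters or accumulation points.

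In this paper we remove the separation condition and determine how far $X$ may deviate from the real line. Theorem~A describes all P\'olya subsets of $\R$ and, more generally, of a region $|\Im z|\le p(|z|)$ satisfying \eqref{L}. Theorem~B gives the exact range of types for which boundedness on a real set controls the function.

One would like to have such a description for all subsets of the plane, or at least for separated complex sequences. Theorem~C shows that there is none. As soon as \eqref{L} fails, the P\'olya property cannot be expressed by a Borel condition, nor by the existence of a measure, a subsequence or a partition that satisfies a Borel condition.

Our positive results use neither de~Branges spaces nor Toeplitz kernels. We bound polynomials by Cauchy transforms of annihilating measures, as is customary in Bernstein's approximation problem \cite[Ch.~VI]{Koo}. The new step is to stop at the first degree at which the extremal value reaches a prescribed level. The use of complete coanalytic sets to rule out a characterization comes from the theorem of Solovay and Kaufman on sets of uniqueness for trigonometric series, see \cite{KL}.

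\subsection{Background}
We write $z=x+iy$ and $M_u(r)=\max_{|z|=r}u$. A \emph{gauge} is a non-decreasing function $p>0$ on $(0,\infty)$ such that $\alpha(r)=p(r)/r$ is non-increasing. We put
$$\Pi_p=\{z:\ |\Im z|\le p(|z|)\}\cup\{0\}.$$
Horizontal strips and double angles around $\R$ are regions of this form.

Measures are finite and complex unless stated otherwise. We denote
$$K\mu(z)=\int\frac{d\mu(t)}{z-t},\qquad \hat\mu(s)=\int e^{ist}d\mu(t).$$
For $\mu$ on $\R$ the following facts are standard, cf.\ \cite[Lemma~2]{MP}:
\begin{equation}\label{gap}
\begin{aligned}
\hat\mu=0\text{ on }[-c,c]\quad&\Rightarrow\quad |K\mu(z)|\le\|\mu\|e^{-c|y|}/|y|,\\
K\mu(iy)=O(e^{-c|y|}),\ y\to\pm\infty\quad&\Rightarrow\quad \hat\mu=0\text{ on }(-c,c).
\end{aligned}
\end{equation}

We need the classical multiplier of Paley--Wiener and Ingham. If $q\ge 0$ increases to infinity and satisfies \eqref{L}, then for every $\e>0$ there is an entire function $S\not\equiv0$ with
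\begin{equation}\label{mult}
|S(z)|\le Ce^{\e|y|-q(|z|)}.
\end{equation}
One can take $S=\prod_{k\ge k_0}\sin(a_kz)/(a_kz)$, where $e/a_k=\inf\{r:q(r)\ge k\}$ and $k_0$ is large.

The next statement is the pair of Ahlfors' distortion inequalities for symmetric strips, written in the variable $z$ instead of $\log z$.

\begin{thmI}[\cite{Ah}, see also \cite{War}]
Let $a:(0,\infty)\to[-\frac14,\frac14]$ be continuous, with total variation at most $10$, and let $R>0$. There is a conformal map $\varphi$ of the channel
$$\CC_a=\{re^{i\theta}:\ a(r)<\theta<\pi-a(r)\}$$
onto the upper half-plane that preserves $i\R_+$ and satisfies, with absolute constants,
$$|\varphi(z)|\asymp\psi(|z|),\qquad \psi(r)=\frac rR\exp\int_R^r\frac{2a(s)}{\pi-2a(s)}\,\frac{ds}s .$$
\end{thmI}

We also use three standard estimates of potential theory, see \cite[Ch.~III--IV]{GM}. The first two are due to Beurling.

\begin{itemize}
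\item[(P1)] Let $D$ be simply connected. Suppose that $z\in D$ is separated from $E\subset\partial D$ by a conformal image of $\{s<|w|<s',\ \Im w>0\}$ whose straight sides lie on $\partial D$. Then the harmonic measure of $E$ at $z$ is at most $Cs/s'$.
\item[(P2)] Let $0\le u\le M$ be subharmonic in $|\zeta-z|<r$ and vanish on a continuum joining $z$ to the boundary of this disc. Then $u(\zeta)\le CM(|\zeta-z|/r)^{1/2}$.
\item[(P3)] If a compact set in $|z|\le R$ contains a continuum of diameter at least $R/4$, then its Green function with pole at $\infty$ satisfies $0\le G(z)-\log^+(|z|/R)\le C$.
\end{itemize}
Green functions are always extended by zero to the compact set.

\begin{thmII}[H\"ormander--Bombieri, {\cite[Theorem 4.4.4]{Hor}}]
If $v$ is subharmonic in $\C$ and $e^{-2v}$ is integrable near some point, then there is an entire $F\not\equiv0$ with
$\int_\C|F|^2e^{-2v}(1+|z|^2)^{-3}dx\,dy<\infty$.
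\end{thmII}

Finally we recall some descriptive set theory \cite{Kec}. The closed subsets of $\Pi_p$ form a standard Borel space with the Effros structure, and so do the subsets of a countable set. A family in such a space is \emph{analytic} if it is the projection of a Borel set, and \emph{coanalytic} if its complement is analytic. By Souslin's theorem, a family with both properties is Borel. A coanalytic family is \emph{complete} if every coanalytic set is its preimage under some Borel map. A complete coanalytic family is not analytic. The basic example is the family of well-founded trees on $\N=\{0,1,\dots\}$, that is, trees with no infinite branch.

\subsection{The gap characteristic}
For closed $X\subset\R$, let $\GG(X)$ be the supremum of the lengths of spectral gaps of non-zero measures on $X$, or $0$ if there are none. A partition of $\R$ into intervals $I_n=(a_n,a_{n+1}]$, $n\in\Z$, $a_0=0$, is \emph{short} if $|I_n|\to\infty$ and
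$$\sum_n\frac{|I_n|^2}{1+\dist^2(0,I_n)}<\infty.$$
We call a sequence $\Lambda$ of distinct real points \emph{$d$-admissible} if, for some short partition, the numbers $\Delta_n=\#(\Lambda\cap I_n)$ satisfy $\Delta_n\ge d|I_n|$ for all $n$ and
\begin{equation}\label{energy}
\sum_n\frac1{1+\dist^2(0,I_n)}\Big(\Delta_n^2\log|I_n|-\sum_{\lambda\ne\lambda'\in\Lambda\cap I_n}\log|\lambda-\lambda'|\Big)<\infty .
\end{equation}

\begin{thmIII}[\cite{P}]
For every closed $X\subset\R$,
$$\GG(X)=2\pi\sup\{d:\ X\text{ contains a $d$-admissible sequence}\}.$$
\end{thmIII}

For separated sequences this reduces to the formula $\GG(\Lambda)=2\pi D_*(\Lambda)$ of \cite{MP}.

\section{Results and proofs}

\subsection{Main results}

\begin{thmA}
Let $p$ be a gauge satisfying \eqref{L} and let $X\subset\Pi_p$ be closed. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is a P\'olya set.
\item[(ii)] There are a measure $\mu$ on $X$ and $c>0$ such that $K\mu\not\equiv0$ in $\C\setminus\Pi_p$ and $K\mu(iy)=O(e^{-c|y|})$ as $y\to\pm\infty$.
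\end{itemize}
For an arbitrary closed $X\subset\R$ they are also equivalent to each of the following:
\begin{itemize}
\item[(iii)] $X$ supports a non-zero measure with a spectral gap.
\item[(iv)] $X$ contains a $d$-admissible sequence for some $d>0$.
\item[(v)] For some $c>0$ and some meromorphic inner function $\Theta$ with $\{\Theta=1\}\subset X$, the Toeplitz operator with symbol $\bar\Theta e^{icx}$ has a non-trivial kernel in $H^2$.
\end{itemize}
\end{thmA}

For separated real sequences this is the main theorem of \cite{MP}. The general case cannot be reduced to that one by passing to a subsequence. For instance, every separated subsequence of
$$X=\bigcup_{n\in\Z}\big[\,n|n|,\ n|n|+1\,\big]$$
has density zero. Yet $X$ satisfies (iv): take $a_n=n|n|$ and place $|I_n|$ equally spaced points in $(a_n,a_n+1]$. The terms of \eqref{energy} are then $O(n^{-2}\log|n|)$.

\begin{thmB}
Let $X\subset\R$ be closed and non-empty, and let $a\ge0$. The family of entire functions of exponential type at most $a$ with $|F|\le1$ on $X$ is locally bounded in $\C$ if and only if $2a<\GG(X)$.
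\end{thmB}

For $2a\ne\GG(X)$ this is a variant of the known duality between spectral gaps and weighted approximation, see \cite{Koo,P}. The point of the theorem is the critical case $2a=\GG(X)$, which for $a=0$ is the P\'olya--Levinson problem.

\begin{thmC}
The following families are complete coanalytic:
\begin{itemize}
\item[(i)] the P\'olya subsets of $\Pi_p$, for any gauge $p$ that does not satisfy \eqref{L};
\item[(ii)] the P\'olya subsets of $(\Z+i\Z)\cap\{|\Im z|\le c|z|\}$, for any $c>0$.
\end{itemize}
\end{thmC}

\begin{cor}
For every gauge $p$, the family of P\'olya subsets of $\Pi_p$ is Borel if and only if it is analytic, and if and only if $p$ satisfies Levinson's condition.
\end{cor}

Conditions (ii)--(v) of Theorem~A all assert the existence of an object with Borel properties, so they define analytic families. By Theorem~C, no condition of this form, and in particular no density given by a Borel formula, characterizes separated complex P\'olya sequences.

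\begin{remark}
Two questions are left open. For non-real sets in Theorem~A we do not have a metric form of (ii). Also, the sets in Theorem~C(i) can be taken discrete, but we do not obtain separated ones when $p(r)=o(r)$.
\end{remark}

\subsection{Technical lemmas}
The first three lemmas serve Theorems A and B, and in them $p$ satisfies \eqref{L}. Then $\alpha(r)\to0$. Fix $r_0$ with $\alpha(r_0)\le1/10$, put $a(r)=2\alpha(\max(r,r_0))$, and let $\varphi$ be the map of $\CC_a$ from Theorem~I. By \eqref{L}, $|\varphi(z)|\asymp|z|$ for $|z|\ge r_0$. Set
$$z_\pm=\pm ir_0,\qquad h=\Im\varphi-Y,\qquad \Omega_+=\{z\in\CC_a:\ h(z)>0\},$$
where $Y$ is so large that $\Omega_+\subset\{|z|>2r_0\}$. Let $\Omega_-$ be the reflection of $\Omega_+$ in $\R$, and put $h(\bar z)=h(z)$.

The set $\Omega_+$ and the point $z_+$ lie in the connected set $D_+=\{\Im z>p(|z|)\}$. Since $|\Im z|\ge\frac32p(|z|)$ in $\Omega_\pm$, these domains are at a positive distance $d$ from $\Pi_p\cup\{z_+,z_-\}$. By Harnack's inequality, $h\asymp|z|$ at infinity on every non-real ray. The same holds in the cones
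$$\Gamma_\pm=\{\pm y\ge|x|+Y'\}\subset\Omega_\pm,$$
where $Y'$ is large.

When $X\subset\R$, the three lemmas and their proofs are also valid with $\Pi_p$ replaced by $\R$ and
\begin{equation}\label{real}
z_\pm=\pm i,\qquad h=|y|-2,\qquad \Omega_\pm=\{\pm y>2\},\qquad D_+=\{y>0\}.
\end{equation}

\begin{lem}\label{major}
Let $F$ be an entire function of exponential type. Let $f_\pm$ be analytic in $\Omega_\pm$ with $|f_\pm|\le1$, $|Ff_\pm|\le1$, and $|f_\pm(w_\pm)|\ge\delta>0$ at some points $w_\pm\in\Omega_\pm$. Then:
\begin{itemize}
\item[(i)] $\log|F(z)|\le C(1+|z|)$ in $\C$, where $C$ depends only on $\Omega_\pm$, $w_\pm$ and $\delta$.
\item[(ii)] There are $\tau_\pm\ge0$ such that $\log^+|F|\le\tau_\pm h+o(|z|)$ along every non-real ray in $\Omega_\pm$. Every analytic $f$ in $\Omega_\pm$ with $f$ and $Ff$ bounded satisfies $|f|\le Ce^{-\tau_\pm h}$ there.
\end{itemize}
\end{lem}

\begin{proof}
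The function $-\log|f_+|$ is a superharmonic majorant of $\log^+|F|$ in $\Omega_+$. Hence $\log^+|F|$ has a least harmonic majorant $U$, and $U(w_+)\le\log(1/\delta)$. The domain $\Omega_+$ is conformally a half-plane in which $h$ is the imaginary part. By Herglotz's theorem, $U$ is the sum of $\tau_+h$, $\tau_+\ge0$, and a Poisson integral. The latter is $o(|z|)$ along non-real rays. If $f\not\equiv0$ is as in (ii), then $\tau_+h\le U\le C-\log|f|$. The same argument applies in $\Omega_-$, and (ii) follows.

Harnack's inequality gives $U\le CU(w_+)|z|$ in $\Gamma_+$, and similarly in $\Gamma_-$. The complement of the two cones has two ends of opening $\pi/2$. In it the harmonic function $\Re\sqrt{z^2+4Y'^2}$ is comparable to $1+|z|$. So (i) follows from the Phragm\'en--Lindel\"of principle.
\end{proof}

\begin{lem}\label{ident}
Let $\sigma$ be a measure on $\Pi_p\cup\{z_+,z_-\}$, and let $E$ be an entire function of exponential type, bounded on $\supp\sigma$. Suppose that $E\cdot K\sigma\to0$ at infinity in some double angle $|x|\le c|y|$, $c>0$. If $E$ has zero type, it suffices to assume this on the imaginary axis. Then $K(E\sigma)=E\cdot K\sigma$ outside $\supp\sigma$.
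\end{lem}

\begin{proof}
The difference of the two sides is the entire function
$$\int\frac{E(t)-E(z)}{z-t}\,d\sigma(t).$$
Considering $|z-t|\ge1$ and $|z-t|<1$ separately, we see that its type does not exceed that of $E$. It tends to zero in the double angle, or on the axis, respectively. By the Phragm\'en--Lindel\"of principle it vanishes identically.
\end{proof}

The next lemma produces a function bounded on $X$ together with measures that control its growth.

\begin{lem}\label{alt}
Let $X\subset\Pi_p$ be closed and non-empty, and let $N>1$. There exist an entire function $P$ of exponential type, measures $\mu_\pm$ on $X$ and numbers $\tau_\pm\ge0$ with the following properties:
\begin{itemize}
\item[(i)] $|P|\le1$ on $X$ and $\max(|P(z_+)|,|P(z_-)|)=N$.
\item[(ii)] $\log^+|P|\le\tau_\pm h+o(|z|)$ along every non-real ray in $\Omega_\pm$.
\item[(iii)] The measures $\sigma_\pm=\delta_{z_\pm}-\mu_\pm$ satisfy $K\sigma_\pm\not\equiv0$ in $\Omega_\pm$. For each of them, $|K\sigma|\le Ce^{-\tau_+h}$ in $\Omega_+$ and $|K\sigma|\le Ce^{-\tau_-h}$ in $\Omega_-$.
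\end{itemize}
\end{lem}

\begin{proof}
Let $X_1\subset X_2\subset\dots$ be non-empty finite sets whose union is dense in $X$. Let $m=m(n)$ be the \emph{least} degree of a polynomial $P_n$ such that
$$|P_n|\le1\text{ on }X_n,\qquad \max(|P_n(z_+)|,|P_n(z_-)|)=N.$$
Clearly $1\le m\le\#X_n$. By minimality, every polynomial $Q$ of degree less than $m$ satisfies $|Q(z_\pm)|\le N\max_{X_n}|Q|$. By the Hahn--Banach theorem there are measures $\mu_{n,\pm}$ on $X_n$ of norm at most $N$ such that $\sigma_{n,\pm}=\delta_{z_\pm}-\mu_{n,\pm}$ annihilate all such $Q$.

In particular they annihilate $(P_n(t)-P_n(z))/(z-t)$, whose degree in $t$ is $m-1$. Thus $P_n\cdot K\sigma_{n,\pm}=K(P_n\sigma_{n,\pm})$, and
\begin{equation}\label{bounds}
|K\sigma_{n,\pm}|\le 2N/d,\qquad |P_n\cdot K\sigma_{n,\pm}|\le 2N/d\qquad\text{in }\Omega_+\cup\Omega_-.
\end{equation}

Passing to a subsequence, assume that $\mu_{n,\pm}\to\mu_\pm$ weak-$*$ in $C_0(X)^*$. Then $K\sigma_{n,\pm}\to K\sigma_\pm$ pointwise in $\Omega_+\cup\Omega_-$. The function $K\sigma_+$ is meromorphic in $D_+$ and has a pole at $z_+$. Hence it is non-zero at some $w_+\in\Omega_+$. Likewise $K\sigma_-(w_-)\ne0$ for some $w_-\in\Omega_-$.

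By Lemma~\ref{major}(i), $\log|P_n(z)|\le C(1+|z|)$ for large $n$, with $C$ independent of $n$. So a subsequence converges to an entire function $P$ of exponential type satisfying (i). The bounds \eqref{bounds} pass to the limit, and Lemma~\ref{major}(ii) gives (ii) and (iii).
\end{proof}

The remaining two lemmas serve Theorem~C, and now $p$ does \emph{not} satisfy \eqref{L}. Replacing $p(r)$ by $\min(p(r),r/100)$, we may assume that
$$\alpha\le\frac1{100},\qquad \int_1^\infty\alpha(r)\,\frac{dr}r=\infty.$$

We shall build a set from a sequence of walls. A subharmonic function $u$ that vanishes on a wall can pass it through either of two channels. The upper channel reduces the later growth of $u$ by a factor $g$. The price is that, inside this channel, $u(z)/|z|$ temporarily becomes $A$ times larger than the lower channel would require. In the lemma, $W$ is the wall and $W^0$ is the wall with its upper channel closed.

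\begin{lem}\label{wall}
For any $A\ge1$ and $\e>0$ there is $\delta>0$ with the following property. If $R\ge1$ and $0<V<\delta R$, then there are $R'\ge10R$, $R''\ge R$ and compact sets $W\subset W^0\subset\{R\le|z|\le R'\}$ such that the following holds. Here $G$ and $G^0$ are the Green functions of $W$ and $W^0$ with pole at $\infty$, and $C$ is absolute.
\begin{itemize}
\item[(i)] $W\subset\Pi_p$ consists of two continua, each meeting $\{|z|\le2R\}$ and $\{|z|\ge R'/2\}$. If $\alpha$ is constant, $W$ is a union of discs $\{|z-w|\le c'|w|\}$, where $c'\in(0,1)$ depends only on $\alpha$.
\item[(ii)] $G^0(0)>0$, $\ g:=G(0)/G^0(0)\ge4$, and $G(0)\le CV/R'$.
\item[(iii)] For $|z|\ge R$ we have $VG(z)/G(0)\le CA|z|$ and $VG^0(z)/G^0(0)\le C|z|$.
\item[(iv)] Let $u\ge0$ be continuous and subharmonic in $\C$, with $u=0$ on $W$. If $u\le tG^0$ on a circle $|z|=\rho\ge2R'$, then
$$u(z)\le(1+\e)\,tG^0(z)+C\,\frac VA\,\frac{M_u(R'')}{R''},\qquad|z|\le R.$$
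\end{itemize}
\end{lem}

\begin{proof}
\emph{Construction.} For radii $R<R_1<R_2<R'$ to be chosen, define
$$(a,b)=\begin{cases}(\alpha,\,0)&\text{on }[R,R_1],\\ (-\alpha/2,\,\alpha)&\text{on }[eR_1,R_2],\\ (0,\,\alpha)&\text{on }[eR_2,R'].\end{cases}$$
On the two remaining intervals, interpolate by a fixed smooth convex combination in the variable $\log r$. Outside $[R,R']$, extend $a$ and $b$ as constants. Let $W$ be the union of
$$\{re^{i\theta}:\ R\le r\le R',\ -b(r)\le\theta\le a(r)\}$$
and its reflection in the imaginary axis. Note that $a+b\ge\alpha/2$. If $\alpha$ is constant, we round off the corners of $W$. This changes nothing in $2R\le|z|\le R'/2$ and yields (i).

Let $\CC_+=\CC_a$, and let $\CC_-$ be the reflection of $\CC_b$ in $\R$. Denote by $\varphi_\pm$ and $\psi_\pm$ the corresponding functions from Theorem~I, with $\varphi_-$ composed with the reflection. Put $\ell_\pm(r)=V\psi_\pm(r)/r$. Then $\ell_\pm(R)=V/R$, and the derivatives of $\log\ell_\pm$ in $\log r$ are $2a/(\pi-2a)$ and $2b/(\pi-2b)$.

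Let $B$ be a large absolute constant; the implicit constants below do not depend on it. Since $\int\alpha\,dr/r$ diverges, we can choose $R_1$, $R_2$, $R'$ successively so that
$$\ell_+(R_1)=A,\qquad \ell_+(R_2)=1/B,\qquad \ell_-(R')=1.$$
Indeed, on $[eR_1,R_2]$ the function $\log\ell_-$ grows at most three times as fast as $\log\ell_+$ decreases. Hence $\ell_-(eR_2)\lesssim\delta(AB)^3$, which is less than $1$ for small $\delta$. It also follows that $R_1/R$ and $R'/R_2$ tend to infinity as $\delta\to0$, uniformly in $R$ and $V$. We have
\begin{equation}\label{levels}
\ell_+\lesssim A\ \text{ and }\ \ell_-\le1\ \text{ on }[R,R'],\qquad \ell_+\asymp1/B\ \text{ on }[R_2,R'].
\end{equation}
The numbers $\Psi_\pm=\psi_\pm(R')$ satisfy $\Psi_-=R'/V$ and $\Psi_+\asymp R'/(BV)$.

Let $\gamma_\pm(s)$ be the cross-cut $\{|\varphi_\pm|=s\}$ of $\CC_\pm$. By Theorem~I there is an absolute constant $\kappa$ such that $\gamma_\pm(s)\subset\{2R<|z|<R'/2\}$ for $\kappa\le s\le2\Psi_\pm/\kappa$, and $\gamma_\pm(\kappa\Psi_\pm)\subset\{|z|>4R'\}$. Let $W^0$ be the union of $W$ and the closed part of $\CC_+$ between
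$$\gamma_1=\gamma_+(\psi_+(R_1))\quad\text{and}\quad\gamma_2=\gamma_+(\psi_+(R_2)).$$
For small $\delta$, both $\psi_+(R_1)/\kappa$ and $\Psi_+/(\kappa\psi_+(R_2))$ are large. By (P3),
\begin{equation}\label{green}
\log^+(|z|/R')\le G^0\le G\le\log^+(|z|/R')+C.
\end{equation}

\emph{Lower estimates.} A non-negative harmonic function in $\{s<|w|<s',\ \Im w>0\}$ that is at least $1$ on the outer arc majorizes $(1-s^2/|w|^2)\Im w/s'$. By \eqref{green} we can apply this in the variable $w=\varphi_\pm(z)$ with $s'=\kappa\Psi_\pm$.

First take $s=\kappa$, for $G$ in $\CC_+$ and for $G^0$ in $\CC_-$. Harnack's inequality along the imaginary axis, from the point where $w=2i\kappa$ to the origin, gives
\begin{equation}\label{lower}
G(0)\gtrsim1/\Psi_+,\qquad G^0(0)\gtrsim1/\Psi_-.
\end{equation}
Next take $s=\psi_+(R_2)$, for $G^0$ in $\CC_+$. This gives
\begin{equation}\label{sine}
G^0\gtrsim\sin\arg\varphi_+\quad\text{on }\gamma_+(\Psi_+/\kappa).
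\end{equation}

\emph{Upper estimates.} The set $W$ and the two cross-cuts $\gamma_\pm(\Psi_\pm/\kappa)$ bound a simply connected domain containing $0$. On these cross-cuts $G\lesssim1$. Applying (P1) to each of them, we get $G(0)\lesssim1/\Psi_++1/\Psi_-$ and, for $R\le r=|z|\le R'$,
\begin{equation}\label{upper}
G(z)\lesssim\frac{\psi_+(r)}{\Psi_+}+\frac{\psi_-(r)}{\Psi_-}\asymp\frac r{R'}\big(B\ell_+(r)+\ell_-(r)\big).
\end{equation}
At points outside that domain \eqref{upper} is trivial, since there either $z\in W$ or $r\asymp R'$.

Similarly, in the domain containing $0$ and bounded by $W^0$ and $\gamma_-(\Psi_-/\kappa)$, (P1) gives $G^0(0)\lesssim1/\Psi_-$ and $G^0(z)\lesssim\psi_-(r)/\Psi_-\le r/R'$ for $r\ge R$. The remaining points of the annulus outside $W^0$ have $r\gtrsim R_2$. At these points $G^0\le G\lesssim r/R'$ by \eqref{levels} and \eqref{upper}.

Together with \eqref{lower}, this shows that
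$$G(0)\asymp BV/R',\qquad G^0(0)\asymp V/R'.$$
We fix $B$ so that $g\ge4$, and (ii) follows. Statement (iii) follows from the estimates just obtained and \eqref{levels} if $r\le R'$, and from \eqref{green} if $r\ge R'$.

\emph{Proof of} (iv). By the maximum principle, $u\le tG$ in $|z|\le\rho$. So \eqref{upper} gives $u\le CtR_2/R'$ on $\gamma_2$. On $\gamma_1$ we have $u\le M_u(R'')$, where $R''$ is a suitable absolute multiple of $R_1$. Let $\omega_1$ and $\omega_2$ be the harmonic measures of $\gamma_1$ and $\gamma_2$ in the simply connected domain $\hat\C\setminus W^0$. Then
$$u\le tG^0+M_u(R'')\,\omega_1+Ct(R_2/R')\,\omega_2\qquad\text{in }\{|z|<\rho\}\setminus W^0.$$
By (P1), $\omega_1\lesssim1/\psi_+(R_1)=V/(AR_1)$ in $|z|\le R$.

In the half-annulus $\Psi_+/(2\kappa)<|\varphi_+|<2\Psi_+/\kappa$, the function $\omega_2$ is bounded by $1$ and vanishes on the straight sides. By reflection, $\omega_2\lesssim\sin\arg\varphi_+$ on $\gamma_+(\Psi_+/\kappa)$. By \eqref{sine} and the maximum principle, $\omega_2\lesssim G^0$ on the whole side of this cross-cut that contains $0$ and $\infty$. It remains to take $\delta$ so small that $R_2/R'$ is a small multiple of $\e$.
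\end{proof}

The last lemma chooses the prices $A$ according to a tree. Fix an enumeration of the finite sequences of elements of $\N$ in which every node comes after its parent and after its left siblings. For a non-empty tree $T$, let $T'$ consist of the root and all children of nodes of $T$. The tree $T'$ is infinite, and it is well-founded exactly when $T$ is. List its nodes as $\bfs_0,\bfs_1,\dots$ in the fixed order, and let $|\bfs|$ denote the length of $\bfs$.

Write $j\prec n$ if $\bfs_j$ properly extends $\bfs_n$, or lies to the left of $\bfs_n$ (is smaller at the first place where they differ). This is the Kleene--Brouwer order. It is a well-order if $T'$ is well-founded \cite[\S2.G]{Kec}. Given numbers $g_n\ge4$ and a set $I\subset\N$, put
\begin{equation}\label{price}
A_n=2^{|\bfs_n|}\prod_{j<n,\ j\prec n}g_j,\qquad y_I(n)=\prod_{j<n,\ j\in I}g_j^{-1}.
\end{equation}

\begin{lem}\label{tree}
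\textup{(i)} If $T$ has an infinite branch, then there is an infinite set $I$ such that $A_ny_I(n)\to0$ as $n\to\infty$, $n\in I$.

\textup{(ii)} If $T$ is well-founded, then there are no sequences $x_n\to0$ and $\eta_n\to0$ such that, for all large $n$,
$$x_n>0,\qquad x_{n+1}\ge\max\big(x_n/g_n,\ x_n-\eta_n/A_n\big).$$
\end{lem}

\begin{proof}
(i) Let $I$ be the set of $n$ such that $\bfs_n$ lies on the branch or to the left of it. Let $n\in I$. If $j<n$ and $j\prec n$, then $\bfs_j$ lies to the left of $\bfs_n$, so $j\in I$. Hence
$$A_ny_I(n)\le2^{|\bfs_n|}4^{-k_n},\qquad k_n=\#\{j\in I:\ j<n,\ j\succ n\}.$$
The number $k_n$ counts all ancestors of $\bfs_n$ and all nodes of the branch listed before $\bfs_n$. Thus $k_n\ge|\bfs_n|$ and $k_n\to\infty$.

(ii) We first show that for every $m$, with $J=\{j:j\prec m\}$,
\begin{equation}\label{six}
\sum_{n\succeq m}\frac1{A_ny_J(n)}=\sum_{n\succeq m}2^{-|\bfs_n|}\prod_{j<n,\ m\preceq j\prec n}g_j^{-1}\le6.
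\end{equation}
The initial segments of $\bfs_m$ contribute at most $2$. Any other node $\bfs_n$ in the sum, of length $l$, first differs from $\bfs_m$ at some place $i\le l$. Its entries from that place on are $\bfs_m(i)+1+k_i,\ k_{i+1},\dots,k_l$, with all $k$'s non-negative. The left siblings of its initial segments belong to $T'$ and are listed before it. They supply at least $k_i+\dots+k_l$ factors to the product. So these nodes contribute at most
$$\sum_{i\ge1}\sum_{l\ge i}2^{-l}(4/3)^{l-i+1}=4.$$

Now suppose that $x_n$ and $\eta_n$ exist. Consider the initial segments $I$ of $(\N,\prec)$ for which $\liminf x_n/y_I(n)>0$. The segment $I=\N$ is one of them, because $x_{n+1}\ge x_n/g_n$. Let $I$ be the smallest. It is non-empty, since $x_n\to0$. It has no largest element, since removing one element changes $y_I$ by a bounded factor.

Choose $c>0$ and a large $N$ such that $x_N\ge cy_I(N)$ and $\eta_n\le c/12$ for $n\ge N$. Choose $m\in I$ that is $\prec$-larger than all $j\in I$ with $j<N$. Then $J=\{j:j\prec m\}$ is a proper part of $I$, and $y_J(N)=y_I(N)$.

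The ratios $\xi_n=x_n/y_J(n)$ satisfy $\xi_N\ge c$. For $n\ge N$ we have $\xi_{n+1}\ge\xi_n$ if $n\in J$, and $\xi_{n+1}\ge\xi_n-\eta_n/(A_ny_J(n))$ otherwise. By \eqref{six}, $\xi_n\ge c/2$ for all $n\ge N$. This contradicts the minimality of $I$.
\end{proof}

\subsection{Main proofs}
We begin with the negative result.

\begin{proof}[Proof of Theorem C]
The pairs $(X,F)$ such that $F$ is a non-constant function of zero type bounded on $X$ form a Borel set. Hence both families are coanalytic. It suffices to construct a Borel map $T\mapsto X_T$ such that $X_T$ is a P\'olya set exactly when $T$ is well-founded.

\emph{The set $X_T$.} Put $\e_n=2^{-n}\e_0$, where $\e_0$ is a small absolute constant, and $V_0=1$. Suppose that the walls with indices less than $n$ have been constructed. Their factors $g_j$ determine $A_n$ by \eqref{price}. For a radius $R_n$ put $\rho_n=\e_nR_n$ and, if $n\ge1$,
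$$L_{n-1}=\log\frac{R_n}{R'_{n-1}},\qquad V_n=\frac{V_{n-1}L_{n-1}}{G^0_{n-1}(0)}.$$
As a function of $R_n$, the number $V_n$ grows at most logarithmically. So we can take $R_n$ so large that $L_{n-1}\ge\e_n^{-2}$ (if $n\ge1$), $V_n\le\rho_n$, and Lemma~\ref{wall} applies to $A_n,\e_n,R_n,V_n$. The lemma gives $W_n$, $W_n^0$, $G_n$, $G_n^0$, $g_n$, $R_n'$ and $R_n''$. Let
$$X_T=\bigcup_nW_n.$$

We fix the choices at step $n$ once for each finite list $\bfs_0,\dots,\bfs_n$. Then the part of $X_T$ in any disc depends only on a finite part of $T$, so the map is Borel. If $G_n^*$ is either $G_n$ or $G_n^0$, then Harnack's inequality and \eqref{green} give
\begin{equation}\label{flat}
\begin{aligned}
G_n^*&=(1+O(\e_n))\,G_n^*(0)&&\text{for }|z|\le\rho_n,\\
G_n^*&=(1+O(\e_n))\,L_n&&\text{for }|z|=\rho_{n+1}.
\end{aligned}
\end{equation}

\emph{Well-founded trees.} Let $T$ be well-founded. Suppose that $F$ is non-constant, has zero type, and $|F|\le1$ on $X_T$. Put $u=\log^+|F|$ and $x_n=M_u(\rho_n)/V_n$. Then $x_n>0$ for large $n$.

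By \eqref{flat}, on $|z|=\rho_{n+1}$ we have $u\le tG_n^0\le tG_n$ with $t=(1+C\e_n)M_u(\rho_{n+1})/L_n$. Note that $tG_n^0(0)=(1+C\e_n)V_nx_{n+1}$. The maximum principle and Lemma~\ref{wall}(iv), respectively, now give
$$x_n\le(1+C\e_n)\,g_nx_{n+1},\qquad x_n\le(1+C\e_n)\,x_{n+1}+\eta_n/A_n,$$
where $\eta_n=CM_u(R_n'')/R_n''\to0$.

By \eqref{green} we also have $u\le M_u(4R_n')G_n$ in $|z|\le4R_n'$. So Lemma~\ref{wall}(ii) gives $x_n\lesssim M_u(4R_n')/R_n'\to0$. Since $\sum\e_n<\infty$, the sequence $x_n\prod_{j<n}(1+C\e_j)$ contradicts Lemma~\ref{tree}(ii). Thus $X_T$ is a P\'olya set.

\emph{Trees with an infinite branch.} Take $I$ from Lemma~\ref{tree}(i). Let $W_n^*=W_n$ for $n\in I$ and $W_n^*=W_n^0$ otherwise, and let $G_n^*$ be the Green function of $W_n^*$. The numbers $\theta_n=G_n^*(0)/L_n$ and $U_n=V_ny_I(n)$ satisfy $U_n=\theta_nU_{n+1}$.

Let $H_N$ be the continuous function in $|z|\le\rho_N$ that equals $U_N$ on the boundary circle, vanishes on the sets $W_n^*$, $n<N$, and is harmonic elsewhere. It is subharmonic. Let $M_n$ and $m_n$ be its maximum and minimum on $|z|=\rho_n$. By \eqref{flat}, for $n<N$,
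\begin{equation}\label{Hup}
H_N\le(1+C\e_n)\,M_{n+1}G_n^*/L_n\qquad\text{in }|z|\le\rho_{n+1}.
\end{equation}
Therefore $M_n\le(1+C\e_n)\theta_nM_{n+1}$.

For the opposite estimate, let $1\le n<N$ and let $Q_n$ be the Green function of $W_n$ with pole at $0$. By (P3) and inversion, $0\le Q_n(z)-\log(R_n/|z|)\le C$ for $|z|\le R_n$. Comparing boundary values in $\{R'_{n-1}<|z|<\rho_{n+1}\}\setminus W_n^*$, we obtain
$$H_N\ge(1-C\e_n)\,\frac{m_{n+1}}{L_n}\Big(G_n^*-2G_n^*(0)\frac{Q_n}{L_{n-1}}\Big)$$
in that domain. Indeed, the right side is non-positive on the inner circle and on $W_n^*$, and it is at most $m_{n+1}$ on the outer circle. On $|z|=\rho_n$ we have $Q_n/L_{n-1}\lesssim\e_n$. Hence $m_n\ge(1-C\e_n)\theta_nm_{n+1}$.

It follows that $H_N\asymp U_n$ on $|z|=\rho_n$, uniformly in $1\le n\le N$. By \eqref{Hup} and Harnack's principle, a subsequence of $H_N$ converges to a continuous subharmonic function $H\ge0$. This function is non-constant, vanishes on $X_T$, and satisfies
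$$H\lesssim y_I(n)\,V_nG_n^*/G_n^*(0)\qquad\text{in }|z|\le\rho_{n+1}.$$
We apply Lemma~\ref{wall}(iii) for $|z|\ge R_n$ and the maximum principle for $R_n/2\le|z|\le R_n$. For $|z|\le R_n/2$ we use Harnack's inequality and $V_n\le\rho_n$. The result is that, for $\rho_n\le|z|\le\rho_{n+1}$,
$$\frac{H(z)}{|z|}\lesssim\begin{cases}A_ny_I(n),&n\in I,\\ y_I(n),&n\notin I.\end{cases}$$
By the choice of $I$, $H(z)=o(|z|)$.

Multiplying $H$ by a constant, we may assume that the restriction $\nu$ of its Riesz measure to some disc has mass $5$. The function
$$v(z)=H(z)-\int\log|z-t|\,d\nu(t)$$
is subharmonic and equals $H-5\log|z|+O(1)$ near infinity. Let $F\not\equiv0$ be the entire function from Theorem~II. For large $|z|$, the mean value inequality in the disc of radius $1/|z|$ gives
$$|F(z)|\le\frac C{|z|}\exp\max_{|\zeta-z|\le1/|z|}H(\zeta).$$
So $F$ has zero type. If $z\in X_T$, then by Lemma~\ref{wall}(i) and (P2) the maximum is at most $CM_H(2|z|)/|z|$, which is bounded. Hence $F\to0$ at infinity along $X_T$. In particular $F$ is non-constant, and $X_T$ is not a P\'olya set.

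This proves (i). Since $|F'(z)|\le Ce^{|z|/2}$ for functions of zero type, each $W_n$ may be replaced by a finite $e^{-R_n'}$-net in it. This makes the sets discrete.

\emph{Lattice sets.} For (ii) take $p(r)=cr$, so that $\alpha$ is constant, and put $\Lambda_T=X_T\cap(\Z+i\Z)$. It suffices to show that a function $F$ of zero type with $|F|\le1$ on $\Lambda_T$ is bounded on $X_T$.

By Lemma~\ref{wall}(i), $X_T$ is a union of discs $D=\{|z-w|\le c'|w|\}$. Let $|w|$ be large, and let $Q$ be the Taylor polynomial of $F$ at $0$ of degree $k=\lfloor c'|w|/10\rfloor$. By Cauchy's estimates,
$$|F-Q|\le2^{-k}M_{|F|}(4|w|)\le1\quad\text{on }D.$$
Bernstein's inequality gives $\max_D|Q'|\le\frac1{10}\max_D|Q|$. Every point of $D$ is within distance $2$ of a lattice point of $D$. Hence $\max_D|Q|\le2+\frac15\max_D|Q|$, and so $|F|\le4$ on $D$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use the data \eqref{real}. Suppose that $2a<\GG(X)$. There are $c>a$ and a non-zero measure $\mu$ on $X$ with $\hat\mu=0$ on $[-c,c]$. Passing to its real or imaginary part, we may assume that $\mu$ is real. Then $K\mu\not\equiv0$ in both half-planes.

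Let $F$ belong to the family. By \eqref{gap}, $F\cdot K\mu\to0$ in a double angle around the imaginary axis. By Lemma~\ref{ident}, $|F\cdot K\mu|=|K(F\mu)|\le\|\mu\|$ in $\Omega_\pm$. Lemma~\ref{major}(i) with $f_\pm=K\mu/\|\mu\|$ shows that the family is locally bounded.

Now suppose that $\GG(X)\le2a$. Apply Lemma~\ref{alt} with an arbitrary $N>1$ and put
$$\tau=\frac{\tau_++\tau_-}2,\qquad \beta=\frac{\tau_+-\tau_-}2.$$
The indicator of $F=e^{i\beta z}P$ is at most $\tau|\sin\theta|$, so $F$ has type at most $\tau$. Also $|F|\le1$ on $X$, and $|F|\ge Ne^{-\tau}$ at one of the points $\pm i$. Since $N$ is arbitrary, it remains to prove that $2\tau\le\GG(X)$, which gives $\tau\le a$.

Let $0<\e<\tau$. Take $S$ from \eqref{mult} with $q(r)=\log(1+r)$, and put $E(z)=(z-i)e^{-i\beta z}S(z)$. This function is bounded on $\R$. By Lemma~\ref{alt}(iii),
$$|E\cdot K\sigma_+|\le Ce^{-(\tau-\e)|y|}\quad\text{in }\Omega_+\cup\Omega_-.$$
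Since $E(i)=0$, the measure $\mu=E\sigma_+$ is supported on $X$. By Lemma~\ref{ident}, $K\mu=E\cdot K\sigma_+\not\equiv0$. By \eqref{gap}, $\mu$ has a spectral gap of length $2(\tau-\e)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i)$\Rightarrow$(ii). Apply Lemma~\ref{alt} with $N=2$. The function $P$ is non-constant and bounded on $X$. If $\tau_+=\tau_-=0$, then its indicator is non-positive and $P$ has zero type, contrary to (i). By symmetry we may therefore assume that $\tau_+>0$. Then $|K\sigma_+|\le Ce^{-4\e|z|}$ in $\Gamma_+$ for some $\e\in(0,1/3)$.

Take $S$ from \eqref{mult} with $q(r)=p(r)+\log(1+r)$, and put $E(z)=(z-z_+)e^{-2i\e z}S(z)$. Then
$$|E(z)|\le C\exp\big(2\e y+\e|y|-p(|z|)\big).$$
So $E$ is bounded on $\Pi_p$, and $|E\cdot K\sigma_+|\le Ce^{-\e|y|}$ in both cones $\Gamma_\pm$. The measure $\mu=E\sigma_+$ is supported on $X$. By Lemma~\ref{ident}, $K\mu=E\cdot K\sigma_+$, and $\mu$ satisfies (ii).

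(ii)$\Rightarrow$(i). Here we follow de~Branges \cite{dBr}, see also \cite{MP}. Let $F$ have zero type and $|F|\le1$ on $X$. By symmetry, assume that $K\mu\not\equiv0$ in $D_+$. Lemma~\ref{ident} applies to every power of $F$ and gives
$$|F(z)|^n|K\mu(z)|\le\|\mu\|/\dist(z,X),\qquad z\in D_+.$$
Letting $n\to\infty$, we get $|F|\le1$ in $D_+$.

Hence $F$ is bounded on the closure of the channel $\CC_a$ from the beginning of Section~2.2. The complement of this closure is the reflection of $\CC_{-a}$ in $\R$. By Theorem~I and \eqref{L}, it is mapped conformally onto a half-plane by a function whose modulus is comparable to $|z|$ at infinity. By the Phragm\'en--Lindel\"of principle, $F$ is bounded there as well. So $F$ is constant.

Finally, let $X\subset\R$. A spectral gap can be centered at $0$ by multiplying the measure by an exponential. So (ii)$\Leftrightarrow$(iii) follows from \eqref{gap}. The equivalence (iii)$\Leftrightarrow$(iv) follows from Theorem~III. The equivalence (iii)$\Leftrightarrow$(v) follows from \cite[Theorem~C]{MP}, which states that $\GG(X)$ is the supremum of the numbers $c$ in (v).
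\end{proof}

\begin{proof}[Proof of the Corollary]
The family of P\'olya subsets of $\Pi_p$ is always coanalytic. Suppose that \eqref{L} holds. The pairs $(X,\mu)$ with $\|\mu\|\le1$ that satisfy Theorem~A(ii) form a Borel set, the measures being taken with the weak-$*$ topology. So the family is also analytic, and hence Borel. If \eqref{L} fails, the family is not analytic by Theorem~C.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} {\sc Ahlfors, L.} {\it Untersuchungen zur Theorie der konformen Abbildung und der ganzen Funktionen,} Acta Soc. Sci. Fenn. Nova Ser. 1 (1930), 1--40

\bibitem{ABB} {\sc Aleman, A., Baranov, A., Belov, Yu.} {\it Subspaces of $C^\infty$ invariant under the differentiation,} arXiv:1309.6968

\bibitem{BBB} {\sc Baranov, A., Belov, Yu., Borichev, A.} {\it A restricted shift completeness problem,} arXiv:1204.4648

\bibitem{BBU} {\sc Baranov, A., Belov, Yu., Ulanovskii, A.} {\it Gap theorem for separated sequences without pain,} arXiv:1509.01030

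\bibitem{BU} {\sc Blank, N., Ulanovskii, A.} {\it On Cartwright's theorem,} arXiv:1603.09585

\bibitem{dBr} {\sc De Branges, L.} {\it Some applications of spaces of entire functions,} Canad. J. Math. 15 (1963), 563--583

\bibitem{GM} {\sc Garnett, J., Marshall, D.} {\it Harmonic measure.} Cambridge Univ. Press, 2005

\bibitem{Hor} {\sc H\"ormander, L.} {\it An introduction to complex analysis in several variables.} 3rd ed., North-Holland, 1990

\bibitem{Kec} {\sc Kechris, A.} {\it Classical descriptive set theory.} Springer, 1995

\bibitem{KL} {\sc Kechris, A., Louveau, A.} {\it Descriptive set theory and the structure of sets of uniqueness.} Cambridge Univ. Press, 1987

\bibitem{Koo} {\sc Koosis, P.} {\it The logarithmic integral, Vol. I.} Cambridge Univ. Press, 1988

\bibitem{Lev} {\sc Levinson, N.} {\it Gap and density theorems.} AMS Colloquium Publications 26, 1940

\bibitem{MP} {\sc Mitkovski, M., Poltoratski, A.} {\it P\'olya sequences, Toeplitz kernels and gap theorems,} Adv. Math. 224 (2010), 1057--1070; arXiv:0903.4499

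\bibitem{P} {\sc Poltoratski, A.} {\it Spectral gaps for sets and measures,} Acta Math. 208 (2012), 151--209; arXiv:0908.2079

\bibitem{Pol} {\sc P\'olya, G.} Problem 105, Jahresber. Deutsch. Math.-Verein. 40 (1931)

\bibitem{Val} {\sc Valiron, G.} {\it Sur la formule d'interpolation de Lagrange,} Bull. Sci. Math. 49 (1925), 181--192, 203--224

\bibitem{War} {\sc Warschawski, S. E.} {\it On conformal mapping of infinite strips,} Trans. Amer. Math. Soc. 51 (1942), 280--335

\end{thebibliography}
\end{document}
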